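# Fundamental Limits of Coverage in Downlink Satellite Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**—Stochastic geometry evaluates the coverage of a given satellite network. This paper asks what the best network can achieve. We consider networks with any number of independently drifting circular shells, each with an arbitrary altitude, inclination and satellite pattern. For small footprints, we prove that the probability of seeing a satellite is at most an explicit function of the mean number $\mu$ of visible satellites. A single polar shell comes within $0.011$ of this bound at every density and has the optimal outage to leading order at high reliability. The least density for continuous global coverage is $\mu=\pi^2/\sqrt{27}$, or about $7.598/\psi^2$ satellites with footprint radius $\psi$. The classical polar streets-of-coverage design is therefore asymptotically optimal among multi-shell networks. We then let satellites of all inclinations keep synchronized phases. In this larger class we construct constellations that beat the polar design by a constant factor, and we prove that no constellation attains the density of the hexagonal grid.

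## I. Introduction

A satellite operator must decide how many satellites to launch and where to put them. Park, Choi and Lee [1] studied the first decision with a Poisson point process (PPP) on a sphere. In their model, a receiver with $\mu$ satellites in view on average sees at least one with probability $1-e^{-\mu}$. No finite density gives continuous coverage. They also found a gap between the PPP prediction and Starlink data, and suggested that the regular spacing of real satellites causes it.

This raises the question of how much regular spacing can achieve. For fixed base stations with equal ranges, the hexagonal grid covers the largest area. Satellites move along orbits that cross one another, so a good arrangement at one instant is distorted soon afterward. A useful benchmark must hold for all satellite patterns and must account for this motion.

### A. Related Work

Coverage has been analyzed for binomial and Poisson models [1], [2], and more recently for Walker constellations viewed as flows on a torus of phases [3], [4]. We use this torus description. These works evaluate prescribed layouts. The fraction covered by a particular staggered polar layout is computed in [5, App. D].

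The least number of satellites for continuous coverage is an older problem, studied by Walker [6], Beste [7], Ballard [8], and Adams and Rider [9]. For small footprints, the best construction known to us is the polar streets-of-coverage design [7], [9], the type used by Iridium. Its density tends to $\pi^2/\sqrt{27}\approx1.899$.

The best general lower bound known to us applies Fejes Tóth's covering theorem [10] at a single instant and gives $2\pi/\sqrt{27}\approx1.209$. The two constants differ by a factor of $\pi/2$. The zone theorem of Jiang and Polyanskii [11] treats orbits that each cover a band of constant width. It does not allow for the interlocking of adjacent orbits on which the polar design relies.

### B. Contributions

- We bound the visibility probability of every multi-shell network by a one-dimensional integral (Theorem 1). This also bounds the signal-to-interference-plus-noise ratio (SINR) coverage under arbitrary fading.
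- We show that one polar shell nearly attains the bound at all densities, and we find the optimal outage at high reliability (Theorem 2).
- We determine the asymptotically least density of a multi-shell network with continuous coverage. Every optimal network is essentially one polar shell (Theorem 3).
- We show that neither classical constant is the answer for fully synchronized constellations (Theorem 4). The exact constant for that class remains open.

Section II gives the models. Section III bounds the coverage probability, and Section IV treats continuous coverage. Section V gives numerical values and Section VI concludes. The longer proofs are in the appendices.

## II. System Model

### A. Network Model

**Footprints:** The Earth is the unit sphere, and a satellite is identified with the point below it. It is visible from a closed cap centered at that point, called its footprint. The angular radius of the cap is fixed by the altitude and the minimum elevation angle.

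**Shell:** A satellite on a circular orbit with inclination $\iota$, node longitude $\Omega$ and in-orbit phase $M$ is at

$$X_\iota(\Omega,M)=\mathsf R_\Omega\,(\cos M,\ \cos\iota\sin M,\ \sin\iota\sin M),$$

where $\mathsf R_\Omega$ is the rotation by $\Omega$ about the polar axis. Shell $\ell$ has inclination $\iota_\ell$, footprint radius $\psi_\ell$, and an arbitrary pattern of $N_\ell$ points $w_{\ell j}$ in the torus $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. Its satellites are at $X_{\iota_\ell}(w_{\ell j}+W_\ell)$, where the common phase $W_\ell$ is uniform on $\mathbb T^2$.

**Multi-shell network:** This is a finite union of shells with independent phases $W_\ell$. There is no restriction on the number of shells. We write $\psi=\max_\ell\psi_\ell$.

**Synchronized constellation:** This is a set of $N$ satellites with footprint radius $\psi$ and trajectories

$$x_j(t)=a_j\cos t+b_j\sin t,$$

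where each $(a_j,b_j)$ is an arbitrary orthonormal pair. It describes any set of circular orbits at one altitude above a spherical Earth. The Earth's rotation does not affect whether the whole sphere is covered.

**Remark 1:** The Earth's oblateness makes $\Omega$ and $M$ advance at secular rates that depend on altitude and inclination. These two rates and the constant function are linearly independent analytic functions. For almost every choice of shell altitudes and inclinations, the rates are therefore rationally independent. By the Kronecker–Weyl theorem, the multi-shell model then gives long-run time averages. The model of [3] omits this precession and keeps the nodes of different shells at fixed offsets. For a single shell, such as a Walker star or delta, no independence assumption is involved.

### B. Channel Model

The mean signal-to-noise ratio (SNR) from a satellite is a nonincreasing function of its angular distance from the receiver. This function may depend on the shell, and it vanishes outside the footprint. The serving satellite is chosen from the positions alone. Its fading power $H$ is independent of the positions and has an arbitrary distribution.

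### C. Performance Metric

The typical receiver $u$ is uniform on the sphere, so $z=|u_3|$ is uniform on $[0,1]$. The mean number of visible satellites is

$$\mu=\sum_\ell\mu_\ell,\qquad \mu_\ell=N_\ell\sin^2(\psi_\ell/2).$$

We call $\mu$ the density. It corresponds to $\lambda|\mathcal A|$ in [1]. Let $P^{\sf vis}$ be the probability that the receiver sees at least one satellite. Coverage is *continuous* if the footprints cover the sphere at all phases or times.

## III. Coverage Probability Analysis

### A. Geometric Properties

Let $m_{\rm p}=\pi/\sqrt{12}$ and $m_{\rm c}=2\pi/\sqrt{27}$ be the hexagonal packing and covering densities. Two unit discs at distance $d\le2$ overlap in area $\Lambda(1-d^2/4)$, where

$$\Lambda(v)=2\arcsin\sqrt v-2\sqrt{v(1-v)},\qquad \Lambda'(v)=2\sqrt{v/(1-v)}.$$

Let $F(m)$ be the fraction of a regular hexagon of area $\pi/m$ covered by the concentric unit disc:

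$$F(m)=\begin{cases}m,&0\le m\le m_{\rm p},\\ m\left[1-\frac3\pi\Lambda(1-m_{\rm p}/m)\right],&m_{\rm p}\le m\le m_{\rm c},\\ 1,&m\ge m_{\rm c}.\end{cases}$$

On the middle interval, $F'(m)=1-\frac6\pi\arccos\sqrt{m_{\rm p}/m}$. Hence $F$ is nondecreasing and concave.

**Lemma 1 (Fejes Tóth).** *A periodic family of translates of an ellipse, with total area $m$ per unit area, covers at most a fraction $F(m)$ of the plane.*

*Proof.* By [10, Ch. III], $n$ unit discs cover at most a fraction $F(n\pi/|C|)$ of a convex polygon $C$ with at most six sides. Map the ellipse linearly onto a unit disc and let $C$ be a growing square. ∎

**Lemma 2 (One shell).** *Let $J^2=\sin^2\iota_\ell-z^2\ge4\psi_\ell>0$, with $J>0$. A fixed receiver with $|u_3|=z$ sees shell $\ell$ with probability at most*

$$F\left(\frac{N_\ell\psi_\ell^2}{2\pi J}\Big(1+\frac{4\psi_\ell}{J^2}\Big)^2\right).$$

*Proof.* See Appendix A. ∎

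Averaging the leading term over latitude for a polar shell gives

$$B(\mu)=\int_0^{\pi/2}F\Big(\frac{2\mu}{\pi\cos\varphi}\Big)\cos\varphi\,d\varphi. \tag{1}$$

The function $B$ is nondecreasing, concave and 1-Lipschitz. It equals $1$ exactly when

$$\mu\ge\mu^\star:=\frac\pi2m_{\rm c}=\frac{\pi^2}{\sqrt{27}}.$$

A polar shell crowds the poles, whereas a mixture of inclinations can make the mean density uniform. The next lemma is the main step. It shows that overlap between independent shells cancels this advantage.

**Lemma 3 (Combining shells).** *Let $\mu_\ell\ge0$ and $0<z_\ell\le1$. Set $m_\ell(z)=2\mu_\ell/(\pi\sqrt{z_\ell^2-z^2})$ for $z<z_\ell$, and $m_\ell(z)=0$ otherwise. Then*

$$\int_0^1\Big[1-\prod_\ell\big(1-F(m_\ell(z))\big)\Big]dz\le B\Big(\sum_\ell\mu_\ell\Big). \tag{2}$$

*Proof.* See Appendix B. ∎

### B. Upper Bound

**Theorem 1.** *There is an absolute constant $C$ such that every multi-shell network satisfies*

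$$P^{\sf vis}\le B(\mu)+C\psi^{1/5}.$$

*Proof.* See Appendix C. ∎

**Corollary 1.** *Let $\mu(x)$ be the mean number of satellites whose mean SNR at the typical receiver is at least $x$. For every threshold $\gamma>0$,*

$$\mathbb P[{\sf SINR}\ge\gamma]\le\mathbb E\big[B(\mu(\gamma/H))\big]+C\psi^{1/5}.$$

*Proof.* Given $H$, coverage requires a satellite with mean SNR at least $\gamma/H$. Each satellite meets this condition on a cap of radius at most $\psi$. Apply Theorem 1 to these caps and average over $H$. ∎

### C. Tightness of the Bound

A *polar star* has $P+1$ polar orbits with $n$ satellites each, in the pattern

$$(\Omega,M)=\Big(\frac{\pi j}{P},\ \frac{2\pi(k+j/2)}{n}\Big),\qquad 0\le j\le P,\quad 0\le k<n. \tag{3}$$

Take the supremum of $P^{\sf vis}$ over multi-shell networks with density at most $\mu$ and footprint radii at most $\psi$. Let $P^{\sf opt}(\mu)$ be its limit as $\psi\to0$.

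**Theorem 2.** *For every $\mu>0$,*

$$B(\mu)-0.011\le P^{\sf opt}(\mu)\le B(\mu). \tag{4}$$

*As $\mu\uparrow\mu^\star$,*

$$1-P^{\sf opt}(\mu)\sim1-B(\mu)\sim\frac{8\sqrt2}{15}\Big(1-\frac{\mu}{\mu^\star}\Big)^{5/2}. \tag{5}$$

*Polar stars achieve the lower bound in (4) and the outage in (5).*

*Proof.* See Appendix D. ∎

## IV. Optimal Satellite Density

Both constructions in this section use the following standard fact from streets-of-coverage design [7], [9]. A *row* is a set of unit discs centered on a line with constant spacing $s\le2$. Put $c=\sqrt{1-s^2/4}$.

**Lemma 4.** *A row covers all points within distance $c$ of its line. Two parallel rows of spacing $s$, staggered by $s/2$ and at distance at most $1+c$, cover the strip between them.*

*Proof.* The first claim is the Pythagorean theorem. For the second, $\sqrt{1-x^2}+\sqrt{1-(s/2-x)^2}$ is concave on $[0,s/2]$ and equals $1+c$ at both ends. ∎

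**Theorem 3.** *Every sequence of multi-shell networks with $\psi\to0$ and $P^{\sf vis}\to1$ has $\liminf\mu\ge\mu^\star$. Polar stars give continuous coverage with $\mu\to\mu^\star$. Thus the least number of satellites in a multi-shell network with footprint radius $\psi$ and continuous coverage is*

$$(1+o(1))\,\frac{4\pi^2}{\sqrt{27}\,\psi^2}.$$

*Moreover, if $\psi\to0$, $P^{\sf vis}\to1$ and $\mu\to\mu^\star$, then one shell has $\iota_\ell\to\pi/2$ and $\mu_\ell/\mu\to1$.*

*Proof.* See Appendix E. ∎

One might expect the same constant for all constellations on circular orbits. This is false. Let $N_{\sf syn}(\psi)$ be the least size of a synchronized constellation with continuous coverage.

**Theorem 4.**

$$\frac{2\pi}{\sqrt{27}}<\liminf_{\psi\to0}\frac{N_{\sf syn}(\psi)\psi^2}{4}\le\limsup_{\psi\to0}\frac{N_{\sf syn}(\psi)\psi^2}{4}<\frac{\pi^2}{\sqrt{27}}.$$

*Proof.* See Appendix F for the upper bound and Appendix G for the lower bound. ∎

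The construction starts from a locally hexagonal formation and saves satellites by widening some of the lanes between its rows. The formation expands and contracts along the orbit, so a widened lane has holes only part of the time. Arcs of satellites flying in the opposite direction are timed to stay where the lanes are open. They cost fewer satellites than the widening saves.

## V. Numerical Results

The table evaluates the three visibility formulas to two decimals.

| $\mu$ | PPP, $1-e^{-\mu}$ | Multi-shell bound, $B(\mu)$ | Static grid, $F(\mu)$ |
|---|---|---|---|
| $0.5$ | 0.39 | 0.45 | 0.50 |
| $1.0$ | 0.63 | 0.79 | 0.96 |
| $1.5$ | 0.78 | 0.98 | 1 |
| $\mu^\star$ | 0.85 | 1 | 1 |

For $99.9\%$ visibility, the PPP needs $\mu=\ln1000\approx6.9$. A polar star needs less than $1.9$ in the small-footprint limit.

## VI. Conclusions

For uniformly distributed receivers and small footprints, the function (1) gives the best visibility probability of multi-shell networks to within $0.011$, and it gives their exact threshold for continuous coverage. Synchronizing different inclinations lowers the threshold, but not to the hexagonal value.

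Several questions remain open. The error term in Theorem 1 is too large to certify a particular design at practical footprint sizes. Corollary 1 discards interference and need not be tight. We have not determined the synchronized constant, and the two gaps that our proof of Theorem 4 yields are very small.

## Appendix A: Proof of Lemma 2

Drop the index $\ell$. At a point whose image has height $\pm z$, the map $X=X_\iota$ has Gram matrix

$$G=\begin{pmatrix}1-z^2&\cos\iota\\ \cos\iota&1\end{pmatrix},\qquad \det G=\sin^2\iota-z^2,\qquad \operatorname{tr}G\le2.$$

The receiver $u$ has exactly two preimages $w^\pm$, and $G$ is the same at both.

Over the cap of radius $\psi$ about $u$, the determinant is at least $J^2-2\psi\ge J^2/2$. The least singular value of $DX$ is therefore at least $J/2$ there. Suppose $X(w)$ lies in the cap, and lift the geodesic from $X(w)$ to $u$. This gives $w=w^\pm+\Delta$ for one of the signs, with $|\Delta|\le2\psi/J$.

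All second partial derivatives of $X$ have norm at most $1$. By Taylor's formula,

$$\sqrt{\Delta^{\sf T}G\Delta}\le|X(w)-u|+|\Delta|^2\le R:=\psi\,(1+4\psi/J^2).$$

So the phases $W$ for which $u$ sees the shell lie in $2N$ translates of one ellipse of area $\pi R^2/J$. The torus has area $4\pi^2$, and Lemma 1 gives the claim. ∎

## Appendix B: Proof of Lemma 3

**Step 1: $B(\nu)\ge\nu-\nu^2/4$ for all $\nu\ge0$.** We may assume $\nu\le\mu^\star$, so that $a=2\nu/\pi\le m_{\rm c}$. Let $\theta=(1-m_{\rm p})/(m_{\rm c}-m_{\rm p})=0.30797\ldots$. By concavity,

$$F(m)\ge m-(1-\theta)(m-m_{\rm p})_+-\theta(m-m_{\rm c})_+.$$

Hence $\nu-B(\nu)\le(1-\theta)r(m_{\rm p})+\theta r(m_{\rm c})$, where $r(T)=\int_0^{\pi/2}(a-T\cos\varphi)_+\,d\varphi$.

If $a\ge T$, then $r(T)=\nu-T\le\nu^2/(4T)$. If $a\le T$, convexity of $\arcsin$ gives

$$r(T)=a\int_0^1\arcsin\frac{ax}{T}\,dx\le\Big(\frac\pi2-1\Big)\frac{a^2}{T}\le0.2314\,\frac{\nu^2}{T}.$$

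The claim follows from

$$\frac{1-\theta}{4m_{\rm p}}+\frac{0.2314\,\theta}{m_{\rm c}}<0.1908+0.0590<\frac14.$$

**Step 2: Separating the shells.** For $\tau\in[0,1]$ put $\chi(p)=p-\tau\min(p,\tau)$. We claim that for all $p_\ell\in[0,1]$,

$$1-\prod_\ell(1-p_\ell)\le\tau^2+\sum_\ell\chi(p_\ell). \tag{6}$$

The quantity $\sum p_\ell-1+\prod(1-p_\ell)$ is nondecreasing in each variable, so it suffices to treat $p_\ell\in[0,\tau]$. There (6) is affine in each variable, so we may take $n$ of the variables equal to $\tau$ and the rest zero. It becomes

$$n\tau-1+(1-\tau)^n\ge(n-1)\tau^2.$$

This holds for $n=0,1$. For $n\ge1$, increasing $n$ by one adds $\tau(1-(1-\tau)^n)\ge\tau^2$ to the left side. This proves (6).

**Step 3: Bounding each shell.** Let $\mu=\sum\mu_\ell$. We may assume $0<\mu<\mu^\star$. Write a supporting line of $B$ at $\mu$ as

$$B(\nu)\le\tau^2+\kappa\nu\quad(\nu\ge0),\qquad B(\mu)=\tau^2+\kappa\mu, \tag{7}$$

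with $0\le\tau<1$. By (6), it is enough to prove $\int_0^1\chi(F(m_\ell(z)))\,dz\le\kappa\mu_\ell$ for each $\ell$.

Put $f(m)=\chi(F(m))-\kappa m$, and note that $\int_0^1m_\ell\,dz=\mu_\ell$. After the substitution $z=z_\ell\sin\varphi$, it is enough to show

$$\Phi(b):=\int_0^{\pi/2}f(b/\cos\varphi)\cos\varphi\,d\varphi\le0\qquad\text{for all }b>0.$$

Define $b_0$ by $F(b_0)=\tau$. For $b\ge b_0$, (7) gives

$$\Phi(b)=B(\pi b/2)-\tau^2-\kappa\pi b/2\le0.$$

Now let $b<b_0$, so that $\tau>0$. Step 1 and (7) at $\nu=2\tau$ give $\kappa\ge1-\tau$. Therefore $f(m)=(1-\tau)F(m)-\kappa m\le0$ for $m\le b_0$. The substitution $x=\cos^2\varphi/b^2$ gives $\Phi(b)=\frac b2\Psi(b^{-2})$, where

$$\Psi(Y)=\int_0^Y\frac{f(x^{-1/2})}{\sqrt{Y-x}}\,dx.$$

Put $Y_0=b_0^{-2}$ and $Y_1=b^{-2}>Y_0$. We know that $\Psi\le0$ on $(0,Y_0]$ and that $f(x^{-1/2})\le0$ for $x\ge Y_0$. For $x<Y_0$, use the elementary identity

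$$\frac1{\sqrt{Y_1-x}}=\frac{\sqrt{Y_1-Y_0}}{\pi}\int_x^{Y_0}\frac{dY}{(Y_1-Y)\sqrt{(Y_0-Y)(Y-x)}}.$$

Since $f(x^{-1/2})=O(x^{-1/2})$, Fubini's theorem applies and gives

$$\Psi(Y_1)\le\int_0^{Y_0}\frac{f(x^{-1/2})}{\sqrt{Y_1-x}}\,dx=\frac{\sqrt{Y_1-Y_0}}{\pi}\int_0^{Y_0}\frac{\Psi(Y)\,dY}{(Y_1-Y)\sqrt{Y_0-Y}}\le0.\qquad∎$$

## Appendix C: Proof of Theorem 1

Put $\zeta=\psi^{1/5}$. We may assume $\mu\le2$ and $\zeta\le1/4$. Call shell $\ell$ *transversal* at a receiver if $\sin^2\iota_\ell-z^2\ge\zeta^4$.

By Lemma 2 and independence, the probability of seeing a transversal shell is at most the left side of (2), with $z_\ell=\sin\iota_\ell$ and with $\mu_\ell$ replaced by

$$\tfrac14N_\ell\psi_\ell^2(1+4\zeta)^2=(1+O(\zeta))\mu_\ell.$$

Equatorial shells are never transversal and are omitted from (2).

It remains to bound the probability of seeing a shell that is not transversal. Shells with $\sin\iota_\ell<\zeta$ are visible only where $z\le\zeta+\psi$, so together they contribute $O(\zeta)$.

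Suppose the receiver sees a satellite of any other non-transversal shell. Their heights differ by at most $\psi$, so $\sin^2\iota_\ell\cos^2M<\zeta^4+2\psi$. Hence $|\cos M|\le2\zeta$, which has probability $O(\zeta)$. Given the satellite's phases, the receiver lies in its footprint with probability $\sin^2(\psi_\ell/2)$. A union bound over the satellites gives $O(\zeta\mu)$.

Thus $P^{\sf vis}$ exceeds the left side of (2), with the modified $\mu_\ell$, by at most $O(\zeta)$. Lemma 3 and the Lipschitz property of $B$ finish the proof. ∎

## Appendix D: Proof of Theorem 2

Theorem 1 gives $P^{\sf opt}\le B$. For the other direction, fix $s$. In (3), take $n\sim2\pi/(s\psi)$ and the largest $P$ for which the density is at most $\mu$.

Measure lengths in units of $\psi$ near a receiver at latitude $\varphi\ne\pm\pi/2$. With probability tending to one, the receiver is far from the planes $j=0,P$. The pattern around it converges to a uniformly shifted lattice of staggered rows with spacing $s$ and row distance $d$, where

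$$m:=\frac{\pi}{sd}=\frac{2\mu}{\pi\cos\varphi}.$$

Let $F_s(m)$ be the fraction of the plane that these rows cover. By dominated convergence, $P^{\sf vis}$ tends to (1) with $F_s$ in place of $F$.

**All densities.** Take $s=2$ and put $\xi=m_{\rm p}/m$, so that $d=\sqrt3\,\xi$. For $m\le m_{\rm p}$ the discs do not overlap, and for $m\ge\pi/2$ they cover the plane. In both ranges $F_2=F$.

Between these values, each disc overlaps four others, at distance $\sqrt{1+3\xi^2}$, and there are no triple overlaps. Hence

$$F_2(m)=m\Big[1-\frac2\pi\Lambda\big(\tfrac34(1-\xi^2)\big)\Big].$$

For $m_{\rm p}\le m\le m_{\rm c}$, put $v=1-\xi$ and write $F-F_2=\frac m\pi D(v)$. Then $D(0)=0$ and

$$D'(v)=6\sqrt v\left[\xi\sqrt{\frac{3(1+\xi)}{1+3\xi^2}}-\frac1{\sqrt\xi}\right]\le6\sqrt v\,(0.225-1.11v).$$

Here we used $2\xi(1+\xi)\le1+3\xi^2$, $\sqrt\xi\le1-v/2$ and $1/\sqrt\xi\ge1+v/2$. Integrating the positive part gives $D<0.033$, so $F-F_2<0.013$. This bound persists for $m>m_{\rm c}$ because $F_2$ is nondecreasing.

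Since $\pi/2=\sqrt3\,m_{\rm p}$, the values of $z$ with $m_{\rm p}<m<\pi/2$ form an interval whose ends satisfy $1-z_2^2\ge(1-z_1^2)/3$. Its length is at most $\sqrt{2/3}$. As $0.013\sqrt{2/3}<0.011$, this proves (4).

**High reliability.** Take $s=\sqrt3$ and write $m=m_{\rm c}/(1+x)$, so that $d=\frac32(1+x)$. For $x\le0$, Lemma 4 gives full coverage.

As $x\downarrow0$, each lattice triangle tends to an equilateral triangle of area $3\sqrt3/4$. Its circumradius is $(d^2+3/4)/(2d)=1+x/2+O(x^2)$. Its uncovered part is asymptotically an equilateral triangle of inradius $x/2$, which has area $3\sqrt3\,x^2/4$. Thus $1-F_{\sqrt3}(m)\sim x^2$. The hexagonal lattice of the same density has circumradius $\sqrt{1+x}$, so also $1-F(m)\sim x^2$.

With $\eta=1-\mu/\mu^\star$ we have $1+x=\cos\varphi/(1-\eta)$. Both $1-B(\mu)$ and the limiting outage of the polar star are therefore asymptotic to

$$\int_0^{\sqrt{2\eta}}(\eta-\varphi^2/2)^2\,d\varphi=\frac{8\sqrt2}{15}\eta^{5/2}.\qquad∎$$

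## Appendix E: Proof of Theorem 3

The lower bound follows from Theorem 1, since $B(\mu)<1$ for $\mu<\mu^\star$.

For the construction, take $P=\lceil2\pi/(3\psi)\rceil$ and $n=\lceil2\pi/(\sqrt3\psi)\rceil$. By Lemma 4, flat discs of radius $\psi$ about the points (3) cover the strip $0\le\Omega\le\pi$. The map $X_{\pi/2}$ is 1-Lipschitz and sends every translate of this strip onto the sphere. So coverage is continuous, and $(P+1)n\sin^2(\psi/2)\to\mu^\star$.

For the last claim, use the functions $m_\ell$ of Appendix C, whose masses $\mu_\ell$ were modified by a factor $1+o(1)$. That appendix shows that $\int_0^1\prod_\ell(1-F(m_\ell))\,dz\to0$.

Fix a small $\epsilon>0$ and choose $m'<m_{\rm c}$ with $m'(1+\epsilon^2)>m_{\rm c}$. On $[0,m']$ we have $1-F(m)\ge e^{-C'm}$ for some $C'$. Let $Z$ be the set where all $m_\ell\le m'$. By Jensen's inequality, the integral over $Z$ is at least $|Z|e^{-2C'/|Z|}$ far enough along the sequence. Hence $|Z|\to0$.

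The set where $m_\ell>m'$ is an interval with ends $z_\ell'<z_\ell$, and

$$\mu_\ell\ge\frac\pi2m'\sqrt{z_\ell^2-z_\ell'^2}.$$

The square root is at least the length of the interval, and at least $1+\epsilon$ times that length if $z_\ell'\ge\epsilon$. These intervals cover $[0,1]$ up to measure $o(1)$.

Suppose none of them contains $(\epsilon,1-\epsilon)$. Then all those meeting $(1-\epsilon,1)$ have $z_\ell'\ge\epsilon$. This gives $\mu\ge\frac\pi2m'(1+\epsilon^2)-o(1)$, which contradicts $\mu\to\mu^\star$. So eventually one shell has $\sin\iota_\ell\ge1-\epsilon$ and $\mu_\ell\ge\frac\pi2m'(1-2\epsilon)$. Let $\epsilon\to0$. ∎

## Appendix F: Proof of the Upper Bound in Theorem 4

Put $\delta=\sin(\psi/2)$. Let $\rho=2/\sqrt{27}$, the number of points per unit area of the hexagonal lattice with covering radius $1$.

**Step 1: Reformulation.** We use the standard quaternion description of planes in $\mathbb R^4$; see [12, Sec. 4.1]. Identify $\mathbb R^3$ with the pure quaternions and put $e_t=\mathbf i\cos t+\mathbf j\sin t$. Each unit quaternion $q$ defines a satellite $x_q(t)=qe_t\bar q$.

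Fix a receiver $u$ and a time $t$. The map $Tq=-uqe_t$ is an orthogonal involution with $T(q\mathbf k)=-(Tq)\mathbf k$. Its fixed space $L$ is therefore a plane with $L\mathbf k=L^\perp$, and

$$|x_q(t)-u|=|q-Tq|=2\operatorname{dist}(q,L).$$

Identify the quaternions isometrically with $\mathbb C^2$, so that right multiplication by $\mathbf k$ becomes multiplication by $i$. Real planes with $iL=L^\perp$ are called Lagrangian. It suffices to find a finite set of unit vectors that comes within $\delta$ of every Lagrangian plane. Vectors of norm at least $1$ also suffice, since normalizing them does not increase these distances.

By continuity, we need only treat the dense family of planes $\{Sv+iv:v\in\mathbb R^2\}$ with $S$ real and symmetric. Write $S_{11}=\cot\alpha$, $S_{22}=\cot\beta$ and $S_{12}=y$, with $\alpha,\beta\in(0,\pi)$. Then $L$ is spanned by

$$\mathbf a(\alpha,y)=(e^{i\alpha},\ y\sin\alpha),\qquad \mathbf b(\beta,y)=(y\sin\beta,\ e^{i\beta}).$$

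Fix a small $y_0>0$. We cover the planes with $|y|>y_0$ at the same efficiency as the polar star, and save satellites on the rest.

**Step 2: The planes with $|y|>y_0$.** Such a plane contains $q(\alpha,\varphi)=(e^{i\alpha}\cos\varphi,\sin\varphi)$ for some $(\alpha,\varphi)$ in

$$U=\{0<\alpha<\pi,\ |\varphi|<\pi/2,\ |\tan\varphi|>y_0\sin\alpha\}.$$

Let $g=\partial_\varphi q$. The vectors $q,iq,g,ig$ are orthonormal, and

$$\partial_\alpha q=\cos^2\varphi\,iq-\sin\varphi\cos\varphi\,ig.$$

The space $L^\perp$ is spanned by $iq$ and $\cos\theta\,g-\sin\theta\,ig$ for some $\theta$. Up to an error $O(\sigma^2+\Delta\alpha^2+\Delta\varphi^2)$, the vector $e^{i\sigma}q(\alpha+\Delta\alpha,\varphi+\Delta\varphi)$ has the components

$$\big(\sigma+\cos^2\varphi\,\Delta\alpha,\quad \cos\theta\,\Delta\varphi+\sin\theta\sin\varphi\cos\varphi\,\Delta\alpha\big) \tag{8}$$

in $L^\perp$.

Choose all vectors $e^{i\sigma}q(\alpha',\varphi')$ such that:

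- $\alpha'\in\delta^{0.9}\mathbb Z$, and $(\alpha',\varphi')$ is within $\delta^{0.7}$ of $U$;
- $(\sigma,\varphi')$ lies in a fixed hexagonal lattice with covering radius $\delta-\delta^{1.5}$;
- $|\sigma|\le\frac12\delta^{0.9}\cos^2\varphi'+2\delta$.

Suppose $|\cos\theta|\ge\delta^{0.1}$, and take the $\alpha'$ nearest to $\alpha$. Then (8) vanishes at a point with $|\sigma|\le\frac12\delta^{0.9}\cos^2\varphi$ and $|\Delta\varphi|\le\delta^{0.8}$. For small $\delta$, the lattice point nearest to it is among those chosen. The corresponding vector is at distance at most $\delta-\delta^{1.5}+O(\delta^{1.6})\le\delta$ from $L$.

For $|\cos\theta|<\delta^{0.1}$, add the vectors $q(\alpha',\varphi')$ on a grid with steps $\delta/2$ in $\alpha'$ and $\delta^{0.9}$ in $\varphi'$. By (8), the nearest one is within $3\delta/4+O(\delta^{1.8})$ of $L$. This grid has $O(\delta^{-1.9})$ points.

For each $\alpha'$, the number of chosen lattice points equals area times lattice density, up to $O(1/\delta)$. The total number $N_{\rm out}$ of vectors in this step therefore satisfies

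$$\delta^2N_{\rm out}\to\rho\int_U\cos^2\varphi\,d\alpha\,d\varphi\le\mu^\star-\frac{4\rho y_0}{(1+y_0^2)^2}. \tag{9}$$

The inequality uses $\rho\pi^2/2=\mu^\star$ and the substitution $x=\tan\varphi$ on the complement of $U$.

**Step 3: The planes with $|y|\le y_0$.** Let $|y'|\le2y_0$ and $\omega=(y'-y)\sin\alpha$. The vector $\mathbf a(\alpha',y')-\mathbf a(\alpha,y)-\omega\cos\beta\,\mathbf b(\beta,y)$ equals

$$\big(e^{i\alpha'}-e^{i\alpha},\ \omega(1-e^{i\beta}\cos\beta)\big)+\big(-\omega y\sin\beta\cos\beta,\ y'(\sin\alpha'-\sin\alpha)\big).$$

Since $|1-e^{i\beta}\cos\beta|=\sin\beta$, we obtain

$$\operatorname{dist}(\mathbf a(\alpha',y'),L)\le(1+2y_0)\sqrt{(\alpha'-\alpha)^2+\sin^2\alpha\,\sin^2\beta\,(y'-y)^2}. \tag{10}$$

By symmetry, the same bound holds for $\mathbf b(\beta',y')$ with $\beta'-\beta$ in place of $\alpha'-\alpha$. Put $r=\delta/(1+2y_0)$. We must make one of these square roots at most $r$.

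Fix a large $K$, and call the levels $y\in Kr\mathbb Z$ *lanes*. Divide the ranges of $\alpha$ and $\beta$ into intervals of length about $\sqrt r$. Let $a$ and $b$ be the maxima of $\sin\alpha$ and $\sin\beta$ on their intervals. Replacing $\sin\alpha\sin\beta$ by $ab$ only enlarges (10).

Over each $\alpha$-interval we place rows of $\mathbf a$-vectors at constant levels $y'$. Use the coordinate $v=ay/r$, in which the lanes have period $x=Ka$.

- If $x<10$, use ten equally spaced rows per period, with spacing $r$ in $\alpha'$. These alone suffice.
- If $x\ge10$, put
$$k=\Big\lfloor\frac{x-5/2}{3/2}\Big\rfloor,\qquad h=\frac{x-5/2}{k}\in[1.5,1.8),\qquad s=2\sqrt{1-(h-1)^2}.$$
Use rows at $v\equiv\frac54+jh\pmod x$ for $0\le j\le k$, with spacing $sr$ in $\alpha'$. Stagger all consecutive rows, including those on opposite sides of a lane.

Over each $\beta$-interval with $b>3/5$, place a row of $\mathbf b$-vectors on every lane. Its spacing in $\beta'$ is $r\sqrt{4-w^2}$, where $w=\frac52b-1$. All rows extend just past the ends of their intervals. We keep the rows with $|y'|\le y_0+Kr$. The $\mathbf a$-rows do not depend on $\beta$, and the $\mathbf b$-rows do not depend on $\alpha$.

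To check coverage when $x\ge10$, work in the plane with coordinates $(\alpha/r,bv)$. There each $\mathbf a$-vector covers a unit disc. By Lemma 4, the strips of width $bh\le h$ between ordinary rows are covered. A strip containing a lane has width $5b/2$, so it is also covered if $b\le3/5$.

If $b>3/5$, each of the two bordering rows covers a band of half-width $h-1\ge1/2$. Every remaining point is within $w/2$ of the lane. The nearest $\mathbf b$-vector on that lane covers it, because $(4-w^2)/4+w^2/4=1$.

**Step 4: Counting.** Let $n(x)=(k+1)/s$ for $x\ge10$ and $n(x)=10$ otherwise. As $r\to0$, the number of vectors per period, multiplied by $r$, tends to

$$\int_0^\pi n(K\sin\alpha)\,d\alpha+2I,\qquad I=\int_0^{\arccos(3/5)}\frac{dt}{\sqrt{4-(\frac52\cos t-1)^2}}.$$

As a function of $h$, the product $sh$ has its maximum $1/\rho$ at $h=3/2$. Since $h=3/2+O(1/x)$, we have $sh=1/\rho+O(1/x^2)$, and so

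$$n(x)=\frac{x-5/2+h}{sh}=\rho(x-1)+O(1/x).$$

By bounded convergence, the first integral is $2\rho K-\pi\rho+o(1)$ as $K\to\infty$. The lanes thus save $\pi\rho$, while the $\mathbf b$-rows cost $2I$.

The integrand of $I$ is convex in $\cos t$. At $\cos t=\frac35,\frac45,1$ it takes the values $f_0=2/\sqrt{15}$, $f_1=1/\sqrt3$ and $f_2=2/\sqrt7$. Integrating its piecewise linear interpolant gives

$$\begin{aligned}I&\le f_0\arccos\tfrac35+5(f_1-f_0)\big(\tfrac45-\tfrac35\arccos\tfrac35\big)+5(f_2-2f_1+f_0)\big(\tfrac35-\tfrac45\arccos\tfrac45\big)\\&<0.4789+0.0743+0.0502=0.6034.\end{aligned}$$

On the other hand, $\pi\rho/2=\pi/\sqrt{27}>0.6045$. Hence $2I<\pi\rho$.

We can therefore fix $K$ and $c_0>0$, independently of $y_0$, so that the limit per period is at most $2\rho K(1-c_0)$. There are $2y_0/(Kr)+O(1)$ periods. Together with (9), this gives

$$\limsup_{\psi\to0}\delta^2N_{\sf syn}(\psi)\le\mu^\star-4\rho y_0\Big[\frac1{(1+y_0^2)^2}-(1-c_0)(1+2y_0)^2\Big].$$

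The bracket is positive for small $y_0$, and $\delta^2\sim\psi^2/4$. ∎

## Appendix G: Proof of the Lower Bound in Theorem 4

Suppose a sequence of synchronized constellations has continuous coverage, $\psi\to0$ and $\limsup N\psi^2/4\le m_{\rm c}$. Remove duplicate satellites, and ignore the finitely many times per period at which two satellites coincide. Distances below are chordal and in units of $\psi$.

**Step 1: Most cells are nearly regular hexagons.** This step is the classical Voronoi argument [10]. At time $t$, the Voronoi cell of satellite $j$ lies in its footprint. If it has $n_j$ sides, Euler's formula gives $\sum n_j\le6N$.

Project the cell centrally onto the tangent plane at $x_j$ and scale by $1/\tan\psi$. The result is a convex $n_j$-gon in the unit disc. Its area $v_j$ is at most $\frac{n_j}2\sin\frac{2\pi}{n_j}$, and $\sum v_j\ge4\pi/\tan^2\psi$. Define

$$D_j(t)=\tfrac12\sqrt{27}+0.18(n_j-6)-v_j.$$

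The area bound gives $D_j\ge0$, and $D_j\ge0.04$ if $n_j\ne6$. The average of $D_j$ over $j$ is at most $\frac12\sqrt{27}-4\pi/(N\tan^2\psi)$, so it tends to zero uniformly in $t$.

Call $j$ *regular* at $t$ if $D_j(t)\le\epsilon_0$. Inscribed regular hexagons are the only hexagons of maximal area in a disc, and the neighbors of a satellite are its mirror images in the sides of its cell. By compactness, we can fix $\epsilon_0>0$ so that the following holds for small $\psi$. A regular satellite has six neighbors, and they lie within $0.01$ of the vertices of a regular hexagon of radius $\sqrt3$ centered on it. In particular, no other satellite is within $1.7$ of it.

It follows that the distance $d$ between two regular satellites satisfies

$$d\notin[0,1.6]\cup[1.9,2.4]. \tag{11}$$

Indeed, if $d\in[1.9,2.4]$, the second satellite is not a neighbor of the first. It is then within $\sqrt{d^2-3d+3}+0.02<1.3$ of one of those neighbors, which contradicts its own regularity.

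**Step 2: Choosing a pair.** Call $j$ *steady* at $t$ if it is regular at $t$ and is irregular on at most $1/20$ of every time interval containing $t$. By Step 1, Markov's inequality and the Hardy–Littlewood maximal inequality, the fraction of pairs $(j,t)$ that are not steady tends to zero. Choose a time $t_0$ at which only $o(N)$ satellites are not steady.

Regular satellites are $1.7$-separated, so each satellite is a neighbor of a bounded number of them. Hence some steady satellite $j$ has six steady neighbors. One of them, $k$, has an offset of absolute value at most $\sqrt3/2+0.01$ in the direction of motion of $j$. By steadiness, their distance $d(t)$ violates (11) on at most $1/10$ of any interval containing $t_0$.

**Step 3: Following the pair.** The difference $\Delta=x_k-x_j$ is a vector sinusoid. After shifting and possibly reversing time,

$$d(t)^2=c_1+c_2\sin^2t,\qquad c_1,c_2\ge0,\qquad t_0\in[0,\pi/2].$$

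Suppose first that $c_1+c_2\ge2.4^2$. Then $d$ equals $1.9$ and $2.4$ at times $t_1$ and $t_2$ with $t_0<t_1<t_2\le\pi/2$. We have

$$\frac{t_1}{t_2}\le\frac{\sin t_1}{\sin t_2}\le\frac{1.9}{2.4}<\frac45.$$

So (11) fails on more than $1/5$ of $[0,t_2]$, a contradiction.

Otherwise $|\Delta|$ and $|\Delta'|$ are at most $2.4\psi$ at all times. The radial component $\langle\Delta,x_j\rangle=-|\Delta|^2/2$ is $O(\psi^2)$. The along-track component $\langle\Delta,x_j'\rangle$ has derivative $(|\Delta|^2-|\Delta'|^2)/2=O(\psi^2)$. The component normal to the orbit of $j$ is a sinusoid, so it vanishes at some time.

At that time $d\le\sqrt3/2+0.01+O(\psi)$, which gives $c_1<0.8$. On $[0,\pi/6]$ we then have $d^2<0.8+2.4^2/4<1.6^2$. So (11) fails on a third of $[0,\pi/2]$, again a contradiction. ∎
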